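# A short proof of the normal form theorem for Simon's congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischer and Kufleitner showed that the shortlex normal form of a word of length $n$ under Simon's congruence can be computed with $O(|A|n)$ operations, or in space $O(|A|\log n)$. We give a short, self-contained proof. It replaces their canonical rankers and their bijection between congruent words by one argument at the first position where two words differ. A final section obtains linear time without union–find, and space $O(\log n)$ for arbitrary alphabets. The latter answers a question of Fleischer and Kufleitner.

## 1. Introduction

Write $x\preceq y$ if $x$ is a (scattered) subword of $y$. Two words over a finite ordered alphabet $A$ are *congruent*, written $x\sim_k y$, if they have the same subwords of length at most $k$. The *shortlex normal form* of $w$ is the lexicographically least among the shortest words congruent to $w$.

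The *attribute* of position $i$ of $w=a_1\cdots a_n$ is a pair $(x_i,y_i)$. Here $x_i$ is the least length of a word whose leftmost embedding in $w$ ends at $i$, and $y_i$ is the least length of a word whose rightmost embedding starts at $i$. In the language of [2], these are the lengths of the shortest X- and Y-rankers reaching $i$.

**Theorem 1** (Fleischer and Kufleitner [2]). *Given $k$ and a word $w\in A^*$ of length $n$, one can compute the shortlex normal form of $w$, including all its attributes, with $O(|A|n)$ arithmetic operations and bit complexity $O(|A|n\log n)$. Alternatively, the computation can be done in deterministic space $O(|A|\log n)$.*

As usual, in complexity bounds we discard unused letters and take $A=\{1,\dots,|A|\}$ with $|A|\le n$. We also assume $k\le n+1$, since the class of $w$ is $\{w\}$ for every $k>n$.

### Previous work

Pach [4] computed normal forms in time $O(|A|^k(n+|A|))$. After Theorem 1, Barker, Fleischmann, Harwardt, Manea and Nowotka [1] implemented the algorithm of [2] in time $O(n)$. They use a linear-time interval union–find structure and rely on [2] for correctness. Gawrychowski, Kosche, Koß, Manea and Siemer [3] find the largest $k$ for which two given words are congruent in linear time, by a different method that does not compute normal forms.

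To my knowledge, the simplest existing proof of Theorem 1 is the original one. It has twelve preparatory statements, and most of the work lies in three steps:

1. It constructs a *canonical ranker* for each position by iterated minimization, and uses these to show that a word with no deletable letter is shortest in its class.
2. It uses canonical rankers to match the positions of two shortest congruent words, and determines which pairs this matching can reverse.
3. It shows by a case analysis that the deletions made by the algorithm preserve the coordinates computed earlier.

### What is new

The main contribution is a proof of Theorem 1 that needs none of these steps (Sections 2–4). Steps 1 and 2 are replaced by Lemma 4, which shows directly that a class contains only one word that can be neither shortened by a deletion nor improved by sorting. Minimality of length then needs no separate argument. Step 3 is replaced by the observation that a letter which cannot be deleted remains so after other letters are deleted (Lemma 2). No outside result is used.

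The deletion and sorting rules are those of [2]. The functions $\lambda,\rho$ below are Simon's side distances. He also introduced reduced words and showed that congruent reduced words have equal length [7]. Criterion (D) below is essentially [5, Lemma 6.2.13]. For these attributions I follow [6]. Recurrence (1) is the counter update of [2] and appears in this form in [6]. The idea of examining the first mismatch of two congruent words goes back to [8, Lemma 5], where it serves a different purpose.

Section 5, which is not needed for Theorem 1, proves two refinements.

**Theorem 2.** *The normal form and its attributes can be computed*

*(a) in time $O(n)$ on a word RAM, using only arrays and a stack;*

*(b) in deterministic space $O(\log n)$, even if the alphabet is part of the input.*

The bound in (a) is due to [1], and only the removal of union–find is new. Part (b) answers a question from the last section of [2]. I know of no earlier solution.

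## 2. Coordinates and cancellation

Fix $k$ and write $\sim$ for $\sim_k$. The definition gives the sandwich property:

$$x\preceq y\preceq z\ \text{ and }\ x\sim z\quad\Longrightarrow\quad x\sim y\sim z. \tag{S}$$

For words $u,v$ and a letter $a$, put

$$P(u,a)=\{p: p\preceq u,\ pa\not\preceq u\},\qquad Q(a,v)=\{q: q\preceq v,\ aq\not\preceq v\}.$$

These sets contain $u$ and $v$, respectively. Let $\lambda(u,a)$ and $\rho(a,v)$ be the least lengths of their elements. We call these two numbers the left and right *coordinates* of the displayed position of $uav$.

The words whose leftmost embedding ends at that position are exactly the words $pa$ with $p\in P(u,a)$, and symmetrically on the right. So the attribute of a position is its pair of coordinates plus $(1,1)$.

The subwords of $uc$ that are not subwords of $u$ form the set $P(u,c)c$. Hence $P(uc,c)=P(u,c)c$, and $P(uc,a)=P(u,a)\cup P(u,c)c$ for $a\ne c$. This gives

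$$\lambda(\varepsilon,a)=0,\qquad
\lambda(uc,a)=\begin{cases}\lambda(u,c)+1&\text{if }a=c,\\ \min\{\lambda(u,a),\ \lambda(u,c)+1\}&\text{if }a\neq c.\end{cases}\tag{1}$$

The mirror image of (1) holds for $\rho$.

**Lemma 1 (cancellation).** *Fix words $u,v$. Define the cost of a nonempty word $z$, with first letter $a$ and last letter $b$, to be $\lambda(u,a)+|z|+\rho(b,v)$. Then $usv\sim utv$ if and only if $s$ and $t$ have the same nonempty subwords of cost at most $k$.*

*Proof.* For such a word $z$, and for $p\in P(u,a)$ and $q\in Q(b,v)$, we have
$$pzq\preceq usv\iff z\preceq s,$$
because any embedding of $pzq$ must put the first letter of $z$ after $u$ and the last letter of $z$ before $v$. The same holds with $t$ in place of $s$.

Every word $x\not\preceq uv$ has such a factorization $pzq$. Indeed, take for $p$ the longest prefix of $x$ that embeds in $u$, and for $q$ the longest suffix that embeds in $v$. These do not cover $x$, since $x\not\preceq uv$.

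Subwords of $uv$ occur in both $usv$ and $utv$. So the words occurring in exactly one of $usv,utv$ are the words $pzq$ with $z$ occurring in exactly one of $s,t$. For a given $z$, the least length of $pzq$ is the cost of $z$. ∎

We record two special cases. Taking $s=a$ and $t=\varepsilon$ gives

$$uav\sim uv\iff\lambda(u,a)+\rho(a,v)\ge k. \tag{D}$$

Taking $v=\varepsilon$ gives, for every letter $c$ and word $z$:

$$\text{if } us\sim ut \text{ and } \lambda(u,c)+|z|<k,\text{ then}\quad cz\preceq s\iff cz\preceq t. \tag{C}$$

## 3. Reduced sorted words

A word is *reduced* if deleting any one letter changes its class. By (D), this means that the coordinates of every position have sum at most $k-1$.

A *block* is a maximal interval of positions that share one pair of coordinates $(\alpha,\beta)$ with $\alpha+\beta=k-1$. A word is *sorted* if the letters in each block are in nondecreasing order.

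Given $w=a_1\cdots a_n$, put $v_i=a_{i+1}\cdots a_n$. The *deletion pass* starts from $u_1=\varepsilon$ and sets, for $i=1,\dots,n$,

$$u_{i+1}=\begin{cases}u_ia_i&\text{if }\lambda(u_i,a_i)+\rho(a_i,v_i)<k\quad(i\text{ is kept}),\\ u_i&\text{otherwise}\quad(i\text{ is dropped}).\end{cases}$$

**Lemma 2 (deleting).** *The word $u_{n+1}$ is reduced and congruent to $w$.*

*Proof.* By (D) and induction, $w\sim u_ia_iv_i\sim u_{i+1}v_i$ for all $i$. In particular $u_{n+1}\sim w$.

Let $i$ be kept, and write $u_{n+1}=u_ia_iy$ with $y\preceq v_i$. Then $u_iy\preceq u_iv_i\preceq u_ia_iv_i$. If $u_iy\sim w$, then (S) gives $u_iv_i\sim u_ia_iv_i$, so by (D) position $i$ would have been dropped. ∎

**Lemma 3 (swapping).** *If the two displayed letters of $uabv$ lie in one block, then $uabv\sim ubav$, and the two words have the same sequence of coordinates.*

*Proof.* Let the block have coordinates $(\alpha,\beta)$, so that $\lambda(u,a)=\lambda(ua,b)=\alpha$. By (1), $a\ne b$ and $\lambda(u,b)=\alpha$, and hence $\lambda(ub,a)=\alpha$. Moreover, $\lambda(uab,c)$ and $\lambda(uba,c)$ both equal $\alpha+1$ for $c\in\{a,b\}$, and both equal $\min\{\lambda(u,c),\alpha+1\}$ for all other $c$. So by (1) the two words have the same left coordinates throughout.

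The mirror argument shows that $\rho(a,v)=\rho(b,v)=\beta$ and that the right coordinates agree.

The only words occurring in exactly one of $ab,ba$ are $ab$ and $ba$. Both have cost $\alpha+2+\beta=k+1$, so Lemma 1 gives $uabv\sim ubav$. ∎

**Lemma 4 (uniqueness).** *Two congruent words that are both reduced and sorted are equal.*

*Proof.* Suppose they differ. Neither is a prefix of the other, since by (S) we could then delete the last letter of the longer one. So they have the form
$$uav\sim ubv',\qquad a\ne b.$$
Put $\alpha=\lambda(u,a)$ and $\beta=\rho(a,v)$, so that $\alpha+\beta\le k-1$. All uses of (C) below compare $av$ with $bv'$.

Choose $q\in Q(a,v)$ of length $\beta$. Since $aq\preceq av$, (C) gives $aq\preceq bv'$. We can therefore write
$$bv'=sat,\qquad\text{where $s$ starts with $b$ and contains no $a$, and } q\preceq t.$$
For each letter $c$ of $s$ we have $caq\preceq sat$. On the other hand $caq\not\preceq av$, since $c\ne a$ and $aq\not\preceq v$. So (C) forces

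$$\lambda(u,c)\ \ge\ k-1-\beta\ \ge\ \alpha\qquad\text{for every letter $c$ of $s$.}\tag{2}$$

For $c=b$ this reads $\lambda(u,b)\ge k-1-\rho(a,v)\ge\lambda(u,a)$. Exchanging the two words gives $\lambda(u,a)\ge k-1-\rho(b,v')\ge\lambda(u,b)$. Hence
$$\lambda(u,b)=\alpha,\qquad\rho(b,v')=\beta,\qquad\alpha+\beta=k-1.$$

We now show that the factor $sa$ of $usat$ lies in a single block.

*Its left coordinates are at least $\alpha$.* By (2), $\lambda(u,c)\ge\alpha$ for every letter $c$ of $sa$. By (1), these inequalities remain true as letters of $sa$ are appended to $u$.

*Its right coordinates are at least $\beta$.* At the first position, the right coordinate is $\rho(b,v')=\beta$. For the other positions, note that for $|z|\le\beta$ two applications of (C) give
$$z\preceq v'\ \Longrightarrow\ bz\preceq av\ \Longrightarrow\ z\preceq v\ \Longrightarrow\ az\preceq sat\ \Longrightarrow\ z\preceq t.$$
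Take a position of $sa$ other than the first. Let $c$ be its letter and $y$ the suffix of $usat$ after it, so that $cy\preceq v'$ and $t\preceq y$. For every $q'\in Q(c,y)$, the word $cq'$ embeds in $v'$ but not in $t$. Hence $|cq'|>\beta$, and so $\rho(c,y)\ge\beta$.

Since $usat$ is reduced, no coordinate sum exceeds $k-1=\alpha+\beta$. So all positions of $sa$ have coordinates exactly $(\alpha,\beta)$ and lie in one block. This block is sorted and $s$ starts with $b$, so $b\le a$. By symmetry $a\le b$, a contradiction. ∎

## 4. Proof of Theorem 1

The algorithm has two stages.

1. Run the deletion pass on $w$.
2. Compute the coordinates of the resulting word afresh, and sort each block.

**Correctness.** By Lemma 2, stage 1 yields a reduced word congruent to $w$. Sorting a block amounts to a sequence of adjacent swaps. By Lemma 3 these preserve the class and the coordinates, hence also the blocks. So the output is congruent to $w$, reduced and sorted, and its coordinates are those computed in stage 2.

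The shortlex normal form of $w$ is reduced, because it is shortest. It is sorted, because otherwise a swap from Lemma 3 would make it lexicographically smaller. By Lemma 4, it equals the output.

**Time.** Recurrence (1) updates the vector $\lambda(u,\cdot)$ in $O(|A|)$ operations when a letter is appended to $u$, and symmetrically for $\rho$. Stage 1 consists of a right-to-left scan that finds the numbers $\rho(a_i,v_i)$ and a left-to-right scan that maintains $\lambda(u_i,\cdot)$. Stage 2 finds the coordinates with two more scans. It sorts a block by scanning it once for each $a\in A$, in increasing order, and outputting the occurrences of $a$.

This makes $O(|A|n)$ additions, comparisons and assignments on numbers of $O(\log n)$ bits. The bit complexity is therefore $O(|A|n\log n)$.

**Space.** The coordinates of any one position can be recomputed from the word with $|A|$ counters. Apart from this subroutine, stage 1 needs only $i$ and the vector $\lambda(u_i,\cdot)$. Stage 2 needs only a constant number of positions, coordinates and letters. The intermediate word is not stored: whenever stage 2 needs one of its letters, we rerun stage 1. The total space is $O(|A|\log n)$. ∎

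**Example.** Take $w=bacbaabada$ and $k=3$, as in [2]. Stage 1 drops positions 5 and 8 and leaves $bacbabda$, with coordinates
$$(0,1),\ (0,1),\ (0,0),\ (1,1),\ (1,1),\ (2,0),\ (0,0),\ (1,0).$$
The blocks are $\{4,5\}$ and $\{6\}$, and the normal form is $bacabbda$.

## 5. Removing the dependence on the alphabet

Both parts of Theorem 2 are implementations of the same algorithm. Put $m_i=k-1-\rho(a_i,v_i)$, so that

$$i\text{ is kept}\iff\lambda(u_i,a_i)\le m_i.\tag{3}$$

### Proof of Theorem 2(a)

We represent the vector $\lambda(u,\cdot)$ by a stack, as in [1]. Let $\mathrm{last}[a]$ be the last position of $a$ in $u$, or $0$ if there is none. In an array we keep a stack $0=T[0]<\dots<T[H]=|u|$ such that

$$\lambda(u,a)=\min\{h:\mathrm{last}[a]\le T[h]\}\qquad\text{for all }a\in A.\tag{4}$$

For $u=\varepsilon$, take $H=0$.

To append $c$ to $u$, pop while $H>0$ and $\mathrm{last}[c]\le T[H-1]$. At this point $H=\lambda(u,c)$. Then push $|u|+1$ and set $\mathrm{last}[c]=|u|+1$. The right side of (4) becomes $\lambda(u,c)+1$ for $a=c$, and is capped at that value for all other $a$. By (1), the invariant is preserved. Each append pushes once, so $n$ appends take time $O(n)$. With the mirror procedure, this computes all coordinates of a word in linear time.

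In the deletion pass we must evaluate (3) without popping, because the letter may be dropped. This is where [1] uses union–find. But by (4), a single lookup suffices:
$$\lambda(u,c)\le m\iff m\ge0\ \text{ and }\ \mathrm{last}[c]\le T[\min\{m,H\}].$$
So stage 1 takes time $O(n)$.

Finally, we sort all blocks at once. Distribute their positions into $|A|$ buckets by letter. Go through the buckets in increasing order, writing each letter to the next free place in its block. This takes time $O(n+|A|)=O(n)$. ∎

### Proof of Theorem 2(b)

**Coordinates in logarithmic space.** Let $\ell_i$ be the left coordinate of position $i$ in $w$, and put $\ell_0=-1$. Let $\pi(i)$ be the previous position carrying the letter $a_i$, or $0$ if there is none. Unrolling (1) gives
$$\ell_i=1+\min\{\ell_j:\pi(i)\le j<i\}.$$
So $\ell_i+1$ is the distance from $i$ to $0$ in the graph with an edge $j\to j'$ whenever $\pi(j)\le j'<j$. The vertices within distance $d$ of $i$ form an interval $[e_d,i]$, where $e_0=i$ and, as long as $e_d>0$,
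$$e_{d+1}=\min\{\pi(j):e_d\le j\le i\}.$$
Iterating until $e_d=0$ computes $\ell_i=d-1$ in space $O(\log n)$. Right coordinates, and hence the numbers $m_i$, are computed symmetrically.

**The deletion pass without counters.** The dropped positions can be read off from the coordinates of the original word.

**Lemma 5.** *Position $i$ is dropped if and only if $m_i<0$, or there is $j<i$ with*
$$a_j=a_i,\qquad m_j\ge m_i,\qquad \ell_j,\dots,\ell_{i-1}\ge m_i.\tag{5}$$

*Proof.* By (3), we may assume that $m=m_i\ge0$. Put $c=a_i$ and $w_h=a_1\cdots a_{h-1}$. Criterion (D), with $m$ in place of $k$ and $v=\varepsilon$, says that $w_h\sim_m w_{h+1}$ if and only if $\ell_h\ge m$. By (S), the last condition in (5) is therefore equivalent to $w_j\sim_m w_i$.

We also have
$$u_h\sim_{m_h}w_h\qquad\text{whenever }m_h\ge0.\tag{6}$$
Indeed, $u_ha_hv_h\sim w=w_ha_hv_h$. So for $|z|\le m_h$, the mirror image of (C) gives $za_h\preceq u_ha_h\iff za_h\preceq w_ha_h$. This says $z\preceq u_h\iff z\preceq w_h$.

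Suppose $j$ satisfies (5). Then $u_i\sim_m w_i\sim_m w_j\sim_m u_j$ by (6). Let $z\preceq u_i$ with $|z|\le m$, so that $z\preceq u_j$. Then $zc\preceq u_{j+1}$: this is clear if $j$ is kept, and follows from $\lambda(u_j,c)>m_j\ge m$ if $j$ is dropped. Hence $zc\preceq u_i$. This shows $\lambda(u_i,c)>m$, so $i$ is dropped.

Conversely, suppose $\lambda(u_i,c)>m$. Then $c$ occurs in $u_i$. Let $j<i$ be the last kept position with letter $c$, so that $u_i=u_jcy$ with no $c$ in $y$. By (1) and (3),
$$m<\lambda(u_i,c)\le\lambda(u_j,c)+1\le m_j+1,$$
so $m_j\ge m$. Now let $z\preceq w_i$ with $|z|\le m$. By (6), $z\preceq u_i$. Since $\lambda(u_i,c)>m$, we get $zc\preceq u_i=u_jcy$, and therefore $z\preceq u_j\preceq w_j$. Thus $w_j\sim_m w_i$, and $j$ satisfies (5). ∎

The condition in Lemma 5 can be tested in space $O(\log n)$ by trying every $j$ and recomputing coordinates. So stage 1 runs in space $O(\log n)$. Stage 2 does too, using the same coordinate subroutine. Composing the stages by recomputation, as in Section 4, proves Theorem 2(b). ∎

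Two words are congruent exactly when their normal forms coincide. In particular, Simon's congruence is decidable in deterministic logarithmic space when both $k$ and the alphabet are part of the input.
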